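# A short proof of the Järviniemi–Perucca theorem on the index map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming GRH, Järviniemi and Perucca determined which tuples occur as the indices of several subgroups of a number field modulo a prime. We give a short, self-contained proof of their main theorem. After taking logarithms, a Galois automorphism becomes a linear form on a lattice, and its indices are the gcds of its values on sublattices. The image of the index map then follows in closed form from two lemmas of linear algebra.

## 1. Introduction

Let $K$ be a number field and let $W_1,\dots,W_n\subset K^\times$ be finitely generated groups of positive rank. For $J\subset\{1,\dots,n\}$, let $W_J$ be the group generated by the $W_j$ with $j\in J$, so that $W_\emptyset=1$. Write $W$ when $J$ contains all indices, and $W_{\ne i}$ when it omits only $i$. The group $W_J^{1/m}$ consists of all $m$-th roots of elements of $W_J$; it contains the $m$-th roots of unity $\mu_m$.

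Let $F/K$ be a finite Galois extension and $C\subset\mathrm{Gal}(F/K)$ a nonempty union of conjugacy classes. The *index map* is
$$\Psi(\mathfrak p)=(\mathrm{Ind}_{\mathfrak p}W_1,\dots,\mathrm{Ind}_{\mathfrak p}W_n),\qquad \mathrm{Ind}_{\mathfrak p}W_i=[k_{\mathfrak p}^\times:(W_i\bmod\mathfrak p)].$$
Its domain consists of the primes $\mathfrak p$ of $K$ at which the elements of $W$ are units and which are unramified in $F$, with Frobenius class in $C$. Following the convention of [JP, §2], we also require $\mathfrak p$ to be odd and unramified over $\mathbb Q$. Remark 8 treats the finitely many primes this omits. Valuations and gcds of tuples are taken entrywise.

### The theorem

Let $s$ be a positive integer that kills the torsion subgroup of $F^\times/W_J$ for every $J$. Taking $J=\emptyset$ shows that $s$ is even. To compute $s$, choose an $S$-unit group $U$ of $F$ containing $W$. As $F^\times/U$ is torsion-free, the torsion in question is that of the finitely generated group $U/W_J$. Put
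$$N=n!\,s^2\,\bigl|\operatorname{disc}F(W^{1/s^2})\bigr|,\qquad B=N^{2n+2}.$$
We need three definitions.

* A tuple $a\in\mathbb Z_{\ge0}^n$ is *admissible* if, for every $i$,
$$\operatorname{rank}W_{J(i)\cup\{i\}}>\operatorname{rank}W_{J(i)},\qquad\text{where } J(i)=\{j:a_j>a_i\}.$$
* The *compression* $h^*$ of $h\in\mathbb Z_{>0}^n$ has $v_\ell(h^*)=0$ for primes $\ell\nmid N$. For $\ell\mid N$, mark $0,v_\ell(h_1),\dots,v_\ell(h_n)$ on the real line. Keeping $0$ fixed, shrink each gap between consecutive marks that exceeds $2v_\ell(N)$ to exactly $2v_\ell(N)$. The new positions are the $v_\ell(h_i^*)$. Thus $h_i^*\mid N^{2n}$.
* For each $\sigma\in\mathrm{Gal}(F(W^{1/B})/K)$ with $\sigma|_F\in C$, form the tuple whose $i$-th entry is the largest $m\mid B$ such that $\sigma$ fixes $W_i^{1/m}$ pointwise. Let $R$ be the finite set of these tuples.

**Theorem.** *Assume GRH.*

**(i)** *For every $A\subset\mathbb Z_{>0}^n$, the set $\Psi^{-1}(A)$ is empty or has positive natural density.*

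**(ii)** *The image of $\Psi$ is computable by a finite procedure. Namely, $h\in\operatorname{Im}\Psi$ if and only if $h^*\in R$ and $v_\ell(h)$ is admissible for every prime $\ell\nmid N$.*

**(iii)** *Let $F=K$. The image contains all positive multiples of some tuple $H$ if and only if $\operatorname{rank}W>\operatorname{rank}W_{\ne i}$ for all $i$. In that case one can take $H=(B,\dots,B)$, and then*
$$h\in\operatorname{Im}\Psi\iff\gcd(h,H)\in\operatorname{Im}\Psi .$$

Part (ii) describes the whole image by finite computable data: $N$, $R$ and the ranks of the $W_J$. The zero tuple is admissible, so testing $h$ involves only the primes dividing $Nh_1\cdots h_n$. In (iii), the tuple $H$ must be suitably chosen: the gcd criterion can fail for a tuple whose multiples all lie in the image (Remark 9).

### Previous work

Under GRH, Hooley [H] proved Artin's conjecture, and Cooke and Weinberger [CW] extended his method to number fields. Lenstra [L] treated one group with a Frobenius condition and decided when the density vanishes. Matthews [M] and Järviniemi [J] treated several groups over $\mathbb Q$.

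The theorem above is an explicit form of the Main Theorem of Järviniemi and Perucca [JP]. Theirs is the only proof of the full statement known to me. The sequel [JPS] takes it as input and computes densities, including local densities at large primes in terms of the ranks of the $W_J$.

### What is new

The contribution is a simpler proof.

* **Kummer theory.** [JP] relies on the effective Kummer theory of [PST] and [DP]. Here all the Kummer theory is Lemma 1, which is proved directly.
* **Part (i).** [JP] treats one tuple at a time, uses linear disjointness and an Euler product, and quotes a further result to pass to infinite sets. Here one truncation treats all sets at once, and positivity is a union bound.
* **Part (ii).** The four-step algorithm of [JP, Theorem 5.1] uses adapted generators and systems of congruences and incongruences. It is replaced by two explicit formulas, those of Lemmas 6 and 7.
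* **Part (iii).** This follows from the same two lemmas, without the theory of separated Kummer extensions [JP, Proposition 3.2 and §6].

As by-products we obtain the closed form in (ii), and the gcd criterion of (iii) for arbitrary $F$ and $C$.

Several ideas are borrowed. The analytic estimate is Hooley's. Describing automorphisms by their action on radicals, and densities by Haar measure, follows [LMS] and [MS]. Lemma 1 is an explicit version of a known open image statement (compare [JP, Lemma 3.3]). Its commutation argument is the standard one for Schinzel's theorem on abelian binomials [Sch]. Counting hyperplanes and shrinking large gaps both occur in [JP, §5].

### Standard results used

For a field $E\subset\bar K$ write $G_E=\mathrm{Gal}(\bar K/E)$, and let $\chi$ be the cyclotomic character, with values in $\hat{\mathbb Z}^\times$. We use Chebotarev's theorem, the computability of discriminants, Galois groups and $S$-unit groups (for the last, see [Co, §7.4]), and the following facts.

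**(S1)** Assume GRH. Let $L/K$ be finite Galois and unramified outside the primes dividing an integer $D\ge1$. The number of primes of $K$ of norm at most $X$ that split completely in $L$ is
$$O_K\Bigl(\frac{X}{[L:K]\log X}+\sqrt X\,\log\bigl(XD[L:K]\bigr)\Bigr).$$
This is the Lagarias–Odlyzko theorem combined with the usual discriminant bound [Se, Théorème 4 and §1].

**(S2)** For $q<X$, at most $2X/(\varphi(q)\log(X/q))$ primes $p\le X$ satisfy $p\equiv1\pmod q$ (Brun–Titchmarsh). The sum of $1/q$ over prime powers $q\le X$ is $\log\log X+\text{const}+o(1)$ (Mertens).

**(S3)** For a number field $E$, the group $\chi(G_E)$ contains every unit congruent to $1$ modulo $\operatorname{disc}E$. Indeed, by the conductor–discriminant formula, the conductor of $E\cap\mathbb Q(\mu_\infty)$ divides the discriminant of that field, which divides $\operatorname{disc}E$.

## 2. Automorphisms as linear forms

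Embed $\bar K$ in $\mathbb C$, put $e(z)=\exp(2\pi\sqrt{-1}\,z)$, and define
$$\Lambda=e^{-1}(W),\qquad \Lambda_J=e^{-1}(W_J),\qquad\Lambda_i=e^{-1}(W_i).$$
Each $\Lambda_J$ contains $\mathbb Z$ and is free abelian of rank $1+\operatorname{rank}W_J$. For $J\neq\emptyset$ we have $\Lambda_J=\sum_{j\in J}\Lambda_j$.

The torsion of $\Lambda/\Lambda_J\cong W/W_J$ is killed by $s$. Project $\Lambda$ onto its direct summand $\Lambda\cap\mathbb Q\Lambda_J$ and multiply by $s$. This gives a homomorphism
$$\pi_J:\Lambda\to\Lambda_J\qquad\text{with}\qquad\pi_J(\lambda)=s\lambda\ \text{ for }\lambda\in\Lambda_J .$$

Let $T=\mathrm{Hom}(\Lambda,\hat{\mathbb Z})=\prod_\ell T_\ell$, where $T_\ell=\mathrm{Hom}(\Lambda,\mathbb Z_\ell)$. For a homomorphism $y:\Lambda\to\mathbb Q_\ell$, let $\operatorname{val}y$ be the tuple with entries
$$\operatorname{val}_iy=\min_{\lambda\in\Lambda_i}v_\ell(y(\lambda))\in\mathbb Z\cup\{\infty\}.$$
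For $y=(y_\ell)\in T$, let $\operatorname{ind}y$ be the tuple of supernatural numbers $\operatorname{ind}_iy=\prod_\ell\ell^{\operatorname{val}_iy_\ell}$. So $\operatorname{ind}_iy$ is the gcd of the values of $y$ on $\Lambda_i$.

An element $\sigma\in G_K$ multiplies $e(\lambda/m)$ by an $m$-th root of unity, compatibly in $m$. It therefore defines a linear form $x_\sigma\in T$ by
$$\sigma\bigl(e(\lambda/m)\bigr)=e\bigl(x_\sigma(\lambda)/m\bigr)\,e(\lambda/m)\qquad(\lambda\in\Lambda,\ m\ge1).$$
The map $\sigma\mapsto x_\sigma$ is continuous, and
$$x_\sigma(1)=\chi(\sigma)-1,\qquad x_{\rho\sigma}=x_\rho+\chi(\rho)\,x_\sigma. \tag{1}$$
Since $W_J^{1/m}=e(\Lambda_J/m)$, knowing $\sigma$ on $W_J^{1/m}$ is the same as knowing $x_\sigma$ on $\Lambda_J$ modulo $m$. In particular, writing $\operatorname{ind}\sigma=\operatorname{ind}x_\sigma$,
$$m\mid\operatorname{ind}_i\sigma\iff\sigma\text{ fixes }W_i^{1/m}\text{ pointwise}. \tag{2}$$

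**Lemma 1.** *Let $T_0=\{y\in T:y(1)=0\}$.*

(a) *Every $y\in s^2T_0$ equals $x_\rho$ for some $\rho\in G_{F(\mu_\infty)}$.*

(b) *Let $\sigma\in G_K$ and $y\in x_\sigma+NT$, with $1+y(1)\in\hat{\mathbb Z}^\times$. Then $y=x_{\sigma'}$ for some $\sigma'\in G_K$ that agrees with $\sigma$ on $F$.*

*Proof.* (a) By (1), the $x_\rho$ with $\rho\in G_{F(\mu_\infty)}$ form a closed subgroup of $T_0$. By Pontryagin duality, it suffices to show that a character of $T$ that is trivial on this subgroup is trivial on $s^2T_0$. Every character has the form $y\mapsto e(y(\lambda)/m)$ with $\lambda\in\Lambda$ and $m\ge1$. Triviality on the subgroup means that $\beta=e(\lambda/m)$ lies in $F(\mu_\infty)$.

Let $\rho\in G_F$ and choose an integer $k\equiv\chi(\rho)\pmod m$. Any $\rho'\in G_F$ satisfies $\rho'\beta=\xi\beta$ for some $\xi\in\mu_m$. As $F(\mu_\infty)/F$ is abelian,
$$\rho'(\rho\beta)=\rho(\xi\beta)=\xi^k\rho\beta.$$
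Hence $\rho(\beta)/\beta^k$ is fixed by $G_F$, and so $\beta^{k-1}\in F^\times\mu_\infty$.

Let $d$ be the order of $\beta$ modulo $F^\times\mu_\infty$; it divides $m$. We have shown that $\chi(\rho)\equiv1\pmod d$ for all $\rho\in G_F$. Thus $\mu_d\subset F$, and so $d\mid s$.

Therefore $\beta^s\in\gamma\mu_\infty$ for some $\gamma\in F^\times$. A power of $\gamma$ lies in $W$, so $\gamma^s\in W$ and $\beta^{s^2}\in W\mu_\infty$. This says that $s^2\lambda\in m\Lambda+(\Lambda\cap\mathbb Q)$. Every $y\in T_0$ vanishes on $\Lambda\cap\mathbb Q$, so $s^2y(\lambda)\equiv0\pmod m$, as required.

(b) Let $E=F(W^{1/s^2})$. We have $1+y(1)\equiv\chi(\sigma)$ modulo $\operatorname{disc}E$. By (S3), some $\sigma_1\in\sigma G_E$ has $\chi(\sigma_1)=1+y(1)$. Then $x_{\sigma_1}(1)=y(1)$ and $x_{\sigma_1}\equiv x_\sigma\equiv y\pmod{s^2}$. So $y-x_{\sigma_1}$ lies in $T_0\cap s^2T=s^2T_0$, and equals some $x_\rho$ as in (a). By (1), $\sigma'=\rho\sigma_1$ works. ∎

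Put
$$\Gamma=\{\sigma\in G_K:\sigma|_F\in C\},\qquad Y=\{x_\sigma:\sigma\in\Gamma\}+NT.$$

**Corollary 2.** (a) *We have $\operatorname{ind}Y=\operatorname{ind}\Gamma$.*

(b) *Put $c=1/(2s^2N^2)$. If $q$ is a prime power and $M$ is prime to $q$, then*
$$[F(W^{1/M},W_i^{1/q}):F(W^{1/M})]\ge cq^2 .$$

*Proof.* (a) Let $y\in x_\sigma+NT$ with $\sigma\in\Gamma$. If $1+y_\ell(1)$ is not a unit, then $\ell\nmid N$. In that case $\ell$ is odd and $1-y_\ell(1)$ is a unit. Replace $y_\ell$ by $-y_\ell$ at all such $\ell$. This changes neither $\operatorname{ind}y$ nor $y+NT$, and Lemma 1(b) now applies.

(b) Let $q$ be a power of $\ell$. The group $sN\cdot\mathrm{Hom}(\Lambda_i,\mathbb Z/q)$ has at least $(q/sN)^2$ elements, since $\Lambda_i$ has rank at least $2$. Its elements $g$ with $g(1)\equiv-1\pmod\ell$, if there are any, form a coset of a proper subgroup. So at least $cq^2$ elements $g$ have $g(1)\not\equiv-1\pmod \ell$.

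Write such a $g$ as $sNf\bmod q$ with $f:\Lambda_i\to\mathbb Z_\ell$. Let $y\in NT$ have $\ell$-component $Nf\circ\pi_{\{i\}}$ and all other components $0$. By Lemma 1(b) with $\sigma=1$, we have $y=x_\rho$ for some $\rho\in G_F$. This $\rho$ fixes $W^{1/M}$, because $y\in MT$. Its action on $W_i^{1/q}$ determines $g$. ∎

## 3. Densities

Let $\operatorname{vol}$ be the Haar probability measure on $G_K$.

**Lemma 3.** *Every $\mathfrak p$ in the domain of $\Psi$ has a Frobenius element $\sigma\in\Gamma$ with $\operatorname{ind}\sigma=\Psi(\mathfrak p)$.*

*Proof.* Let $p$ be the residue characteristic, and let $p\nmid m$. As $k_{\mathfrak p}^\times$ is cyclic, $m$ divides $\mathrm{Ind}_{\mathfrak p}W_i$ exactly when $m$ divides $|k_{\mathfrak p}^\times|$ and $W_i$ reduces to $m$-th powers. That is,
$$m\mid\mathrm{Ind}_{\mathfrak p}W_i\iff\mathfrak p\text{ splits completely in }K(W_i^{1/m}). \tag{3}$$
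This field is unramified at $\mathfrak p$. By (2), any Frobenius element $\sigma\in G_K$ at $\mathfrak p$ has the required index away from $p$.

Since $\mathfrak p$ is odd and unramified over $\mathbb Q$, it ramifies in $K(\mu_p)$. Multiplying $\sigma$ by an element of inertia, we can make it act nontrivially on $\mu_p$. Then $p\nmid\operatorname{ind}_i\sigma$. Also $p\nmid\mathrm{Ind}_{\mathfrak p}W_i$, since this index divides $|k_{\mathfrak p}^\times|$. ∎

**Proposition 4.** *Assume GRH. For every $A\subset\mathbb Z_{>0}^n$, the set $\Psi^{-1}(A)$ has natural density $\operatorname{vol}\{\sigma\in\Gamma:\operatorname{ind}\sigma\in A\}$.*

*Proof.* The set of automorphisms is a countable union of closed sets, so it is measurable. Let $M=\operatorname{lcm}(1,\dots,t)$. By (2), (3) and Chebotarev's theorem for $F(W^{1/M})/K$, the primes with $\gcd(\Psi(\mathfrak p),M)\in A$ have density
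$$\operatorname{vol}\{\sigma\in\Gamma:\gcd(\operatorname{ind}\sigma,M)\in A\}.$$
Taking the gcd with $M$ changes a tuple only if some entry is divisible by a prime power $q>t$. We show that this happens for automorphisms of measure $O(1/t)$ and for primes of upper density $O(1/t)$. Letting $t\to\infty$ then finishes the proof.

Fix $i$. Corollary 2(b) gives $[K(W_i^{1/q}):K]\ge cq^2$. So the automorphisms in question have measure at most $\sum_{q>t}1/(cq^2)=O(1/t)$.

For the primes we follow Hooley. We count those $\mathfrak p$ of norm at most $X$ for which a prime power $q>t$ divides $\mathrm{Ind}_{\mathfrak p}W_i$. We may discard the $O(\sqrt X)$ primes of degree greater than one. Put $X_1=\sqrt X/\log^3X$ and $X_2=\sqrt X\log X$.

*The range $t<q\le X_1$.* The extension $K(W_i^{1/q})/K$ has degree between $cq^2$ and $q^{\operatorname{rank}\Lambda}$. It is unramified outside $q$ and a fixed finite set. By (3) and (S1), the count is
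$$\ll\sum_{t<q\le X_1}\Bigl(\frac X{q^2\log X}+\sqrt X\log X\Bigr)\ll\frac X{t\log X}+\frac X{\log^2X}.$$

*The range $X_1<q\le X_2$.* The norm of $\mathfrak p$ is a prime congruent to $1$ modulo $q$. By (S2), and since $\log X_2/\log X_1\to1$, the count is
$$\ll\frac X{\log X}\sum_{X_1<q\le X_2}\frac1q=o\Bigl(\frac X{\log X}\Bigr).$$

*The range $q>X_2$.* Fix $\alpha/\beta\in W_i$ of infinite order, with $\alpha,\beta\in O_K$. Its order $k$ modulo $\mathfrak p$ is less than $X/X_2$, and $\mathfrak p$ divides $\alpha^k-\beta^k$. This nonzero integer has norm at most $\exp(O(k))$ in absolute value, so it has $O(k)$ prime factors. Summing over $k$, the count is $O((X/X_2)^2)=O(X/\log^2X)$. ∎

**Lemma 5.** *If $\sigma\in\Gamma$ has $\operatorname{ind}\sigma=h\in\mathbb Z_{>0}^n$, then the elements of $\Gamma$ of index $h$ have positive measure.*

*Proof.* Take an integer $t>\max(h_1,\dots,h_n,n/c)$. Put $M=t!\,h_1\cdots h_n$ and $E=F(W^{1/M})$. For primes $\ell\le t$ we have $v_\ell(M)>v_\ell(h_i)$. So every $\sigma'$ in the open coset $\sigma G_E\subset\Gamma$ has $v_\ell(\operatorname{ind}\sigma')=v_\ell(h)$ for these $\ell$.

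A prime $\ell>t$ does not divide $M$. The elements of $\sigma G_E$ that fix $W_i^{1/\ell}$, if there are any, form a coset of a subgroup of $G_E$. By Corollary 2(b), this subgroup has index at least $cq^2$ with $q=\ell$. Together these cosets fill at most a proportion
$$\sum_{\ell>t}\frac n{c\ell^2}<\frac n{ct}<1$$
of $\sigma G_E$. All remaining elements have index $h$. ∎

**Proof of (i).** If $\Psi(\mathfrak p)\in A$ for some $\mathfrak p$, then the density in Proposition 4 is positive by Lemmas 3 and 5. ∎

The same three results show that $\operatorname{Im}\Psi=\operatorname{ind}\Gamma\cap\mathbb Z_{>0}^n$. With Corollary 2(a) and (2), we get
$$\operatorname{Im}\Psi=\operatorname{ind}Y\cap\mathbb Z_{>0}^n,\qquad R=\{\gcd(\operatorname{ind}y,B):y\in Y\}. \tag{4}$$

## 4. Two lemmas of linear algebra

An element $y\in Y$ stays in $Y$ if each component $y_\ell$ is changed, independently, within $y_\ell+NT_\ell$. So it remains to find the values of $\operatorname{val}$ on such a coset. For $\ell\nmid N$ the coset is all of $T_\ell$.

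**Lemma 6.** *Let $\ell\nmid N$. A tuple $a\in\mathbb Z_{\ge0}^n$ equals $\operatorname{val}y$ for some $y\in T_\ell$ if and only if it is admissible.*

*Proof.* Suppose that $a=\operatorname{val}y$ and that admissibility fails at $i$. Then $J(i)\ne\emptyset$ and $s\Lambda_i\subset\Lambda_{J(i)}$. So $\ell^{a_i+1}$ divides all values of $sy$ on $\Lambda_i$. This is impossible, as $\ell\nmid s$.

Conversely, let $a$ be admissible. For each $i$, choose a surjection $\Lambda_{J(i)\cup\{i\}}\to\mathbb Z$ that kills $\Lambda_{J(i)}$, and compose it with $\pi_{J(i)\cup\{i\}}$. The resulting form $f_i:\Lambda\to\mathbb Z$ kills $\Lambda_{J(i)}$, and $f_i(\lambda_i)=s$ for some $\lambda_i\in\Lambda_i$. Put
$$y=\sum_j u_j\,\ell^{a_j}f_j,\qquad u_j\in\mathbb Z .$$
The terms with $a_j<a_i$ vanish on $\Lambda_i$, so $\operatorname{val}_iy\ge a_i$. Equality holds if $\ell^{-a_i}y(\lambda_i)\not\equiv0\pmod\ell$. This expression is a linear form in $u$ whose coefficient of $u_i$ is $s\not\equiv0\pmod\ell$. So $u$ only has to avoid $n$ hyperplanes in $\mathbb F_\ell^n$. This is possible because $\ell\nmid n!$ gives $\ell>n$. ∎

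The second lemma says that the valuations above a wide gap can be changed without disturbing those below it.

**Lemma 7.** *Let $\ell\mid N$, $\nu=v_\ell(N)$, $y\in T_\ell$ and $k\in\mathbb Z_{\ge0}$. Suppose that no entry of $\operatorname{val}y$ lies strictly between $k$ and $k+2\nu$, and put $J=\{j:\operatorname{val}_jy>k\}$. Let $z:\Lambda\to\mathbb Q_\ell$ be a homomorphism with $\operatorname{val}_jz\ge k+2\nu$ for all $j\in J$. Then some $y'\in y+NT_\ell$ satisfies*
$$\operatorname{val}_jy'=\operatorname{val}_jz\quad(j\in J),\qquad\operatorname{val}_iy'=\operatorname{val}_iy\quad(i\notin J).$$

*Proof.* If $J=\emptyset$, take $y'=y$. Otherwise take
$$y'=y+s^{-1}(z-y)\circ\pi_J .$$
Then $y'=z$ on $\Lambda_J$. The values of $z-y$ on $\Lambda_J$ are divisible by $\ell^{k+2\nu}$, and $v_\ell(s)\le\nu$. Hence $y'-y\in\ell^{k+\nu}T_\ell\subset NT_\ell$. As $\nu\ge1$, valuations at most $k$ are unchanged. ∎

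Mark $0$ and the entries of $\operatorname{val}y$ on the line, assuming these are finite, and consider a gap of length at least $2\nu$. Apply Lemma 7 with $k$ the lower end of the gap and $z=\ell^ty$, where $t\in\mathbb Z$. This changes the gap to any integer length at least $2\nu$ and leaves the other gaps alone. Treating the gaps one at a time, we obtain, for $\ell\mid N$ and $h\in\mathbb Z_{>0}^n$:
$$\text{on any coset of }NT_\ell,\ \operatorname{val}\text{ takes the value }v_\ell(h)\text{ if and only if it takes the value }v_\ell(h^*). \tag{5}$$

## 5. The image

**Proof of (ii).** By (4) and Lemma 6, $h\in\operatorname{Im}\Psi$ if and only if both of the following hold:

* $v_\ell(h)$ is admissible for all $\ell\nmid N$;
* some $y\in Y$ has $\operatorname{val}y_\ell=v_\ell(h)$ for all $\ell\mid N$.

By (5), we may replace $h$ by $h^*$ in the second condition. Since $v_\ell(h_i^*)<v_\ell(B)$ for $\ell\mid N$, it then says that $\gcd(\operatorname{ind}y,B)=h^*$ for some $y\in Y$. By (4), this means $h^*\in R$. ∎

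**Proof of (iii).** Suppose that the image contains all multiples of $H$. Fix $i$ and a prime $\ell\nmid NH_1\cdots H_n$. Put $h_i=H_i$ and $h_j=\ell H_j$ for $j\ne i$. By (ii), $v_\ell(h)$ is admissible. At the index $i$ this says $\operatorname{rank}W>\operatorname{rank}W_{\ne i}$.

Conversely, assume these inequalities. Choose surjections $f_i:\Lambda\to\mathbb Z$ that kill $e^{-1}(W_{\ne i})$. Then $f_i(\Lambda_i)=\mathbb Z$ and $f_i(1)=0$. So for any $h\in\mathbb Z_{>0}^n$, the form
$$z_h=\sum_ih_if_i\in T_0$$
has index $h$. If $s^2$ divides every $h_i$, then $z_h\in Y$ by Lemma 1(a), because $\Gamma=G_K$ when $F=K$. By (4), the image contains all multiples of $(s^2,\dots,s^2)$, and hence all multiples of $(B,\dots,B)$.

For the gcd criterion it suffices to show that if $h\in\operatorname{Im}\Psi$ and $\gcd(h',B)=\gcd(h,B)$, then $h'\in\operatorname{Im}\Psi$. This step works for any $F$ and $C$. Write $h=\operatorname{ind}y$ with $y\in Y$. We change each component of $y$.

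For $\ell\nmid N$, replace $y_\ell$ by $z_{h'}$.

For $\ell\mid N$, put $\nu=v_\ell(N)$. One of the $n+1$ open intervals $(k,k+2\nu)$ with $k=0,2\nu,\dots,2n\nu$ contains no $v_\ell(h_i)$. For this $k$ we have $k+2\nu\le v_\ell(B)$. Hence $v_\ell(h_i')=v_\ell(h_i)$ when $v_\ell(h_i)\le k$, and $v_\ell(h'_i)\ge k+2\nu$ otherwise. Lemma 7 with $z=z_{h'}$ gives an element of $y_\ell+NT_\ell$ with valuations $v_\ell(h')$. Replace $y_\ell$ by it.

The resulting element of $Y$ has index $h'$, so $h'\in\operatorname{Im}\Psi$ by (4). ∎

## 6. Two remarks on the statement

**Remark 8 (the omitted primes).** Suppose we also allow primes that are even or ramified over $\mathbb Q$. There are finitely many. Part (i) then reads "finite or of positive density", as in the introduction of [JP]. In (ii) one adds finitely many directly computed values. The first equivalence in (iii) is unaffected, since $H$ can be replaced by a large multiple.

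The gcd criterion does need the convention. For $W_1=\langle9\rangle\subset\mathbb Q^\times$, the prime $2$ gives index $1$, and no other odd index occurs.

**Remark 9 (the choice of $H$).** Theorem 6.2 of [JP] asserts the gcd criterion for *every* $H$ whose multiples all lie in the image. That stronger assertion is false.

Take $F=K=\mathbb Q$, $n=1$ and $W_1=\langle5\rangle$, so that we may take $s=2$. By the proof of (iii), the image contains all multiples of $H=4$. It also contains $\gcd(5,4)=1$, attained at $p=3$. But it does not contain $5$: if $p\equiv1\pmod5$, then $5$ is a square modulo $p$ by quadratic reciprocity, so its index is even. Part (iii) of the Main Theorem of [JP] must therefore be read as asserting the existence of a suitable $H$, which is what we have proved.

## References

[Co] H. Cohen, *Advanced Topics in Computational Number Theory*, Graduate Texts in Mathematics 193, Springer, 2000.

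[CW] G. Cooke and P. J. Weinberger, On the construction of division chains in algebraic number rings, with applications to SL₂, *Comm. Algebra* 3 (1975), 481–524.

[DP] C. Debry and A. Perucca, Reductions of subgroups of the multiplicative group, arXiv:1312.6620.

[H] C. Hooley, On Artin's conjecture, *J. Reine Angew. Math.* 225 (1967), 209–220.

[J] O. Järviniemi, Equality of orders of a set of integers modulo a prime, arXiv:1912.02554.

[JP] O. Järviniemi and A. Perucca, Unified treatment of Artin-type problems, *Res. Number Theory* 9 (2023), article 10. Numbering follows arXiv:2202.11329.

[JPS] O. Järviniemi, A. Perucca and P. Sgobba, Unified treatment of Artin-type problems II, arXiv:2211.15614.

[L] H. W. Lenstra, Jr., On Artin's conjecture and Euclid's algorithm in global fields, *Invent. Math.* 42 (1977), 201–224.

[LMS] H. W. Lenstra, Jr., P. Moree and P. Stevenhagen, Character sums for primitive root densities, arXiv:1112.4816.

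[M] K. R. Matthews, A generalisation of Artin's conjecture for primitive roots, *Acta Arith.* 29 (1976), 113–146.

[MS] P. Moree and P. Stevenhagen, Computing higher rank primitive root densities, arXiv:1203.4313.

[PST] A. Perucca, P. Sgobba and S. Tronto, The degree of Kummer extensions of number fields, *Int. J. Number Theory* 17 (2021).

[Sch] A. Schinzel, Abelian binomials, power residues and exponential congruences, *Acta Arith.* 32 (1977), 245–274.

[Se] J.-P. Serre, Quelques applications du théorème de densité de Chebotarev, *Publ. Math. IHÉS* 54 (1981), 123–201.
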